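\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined]{algorithm2e}

\newcommand{\Fmin}{\mathcal{F}_{\mathrm{min}}}
\newcommand{\del}{\textnormal{\textsc{Del}}}
\newcommand{\flip}{\textnormal{\textsc{Flip}}}
\newcommand{\successor}{\textnormal{\textsc{Succ}}}
\newcommand{\ext}{\textnormal{\textsc{Ext}}}
\newcommand{\parent}{\textnormal{\textsc{Parent}}}
\newcommand{\enum}{\textnormal{\textsc{Enum}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\noindent\emph{Proof.\ }}{\hfill$\Diamond$\par\medskip}

\title{Listing minimal chordal completions one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\DontPrintSemicolon

\begin{abstract}
Brosse, Limouzy and Mary (\textsc{Icalp 2022}) proved that the minimal chordal
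completions of a graph can be listed with polynomial delay and polynomial space.
They combined a flip operation with Proximity Search and with a method called
canonical path reconstruction. We give a short proof that uses the flip and
neither of the two frameworks.

The vertices are inserted one at a time. If a minimal completion does not stay
minimal when its last vertex is deleted, then one flip increases the degree of
that vertex, and one flip at that vertex undoes the change. This arranges the
solutions in a tree of quadratic height, which is explored by an ordinary
depth-first search.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A chordal completion of a graph is a chordal supergraph on the same vertices.
Treewidth and minimum fill-in both ask for a best such completion, and both are
NP-hard to compute \cite{acp,yannakakis}. In each case an optimum is found among
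the completions that are minimal for inclusion, and a single minimal completion
can be computed in polynomial time \cite{rtl,heggernes}. When the right measure
of quality depends on the application, it is natural to ask for the list of all
of them.

\bigskip
This list can be exponentially long. Following Johnson \emph{et al.}~\cite{jyp},
we say that an algorithm has \emph{polynomial delay} if it outputs each solution
once and waits only polynomially long, in the size of the input, before the
first output, between two outputs, and after the last one.
Carmeli \emph{et al.}~\cite{carmeli} listed minimal completions with a weaker
guarantee, in which the wait may grow polynomially with the number of solutions
already found, and with exponential space. They asked whether polynomial delay is
possible. Brosse, Limouzy and Mary settled the question.

\begin{theorem}[\cite{blm}]
\label{thm:main}
There is an algorithm that lists all minimal chordal completions of any given
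graph, without repetition, with polynomial delay and polynomial space.
\end{theorem}

Their proof, the only one we know of, builds on the Proximity Search of Conte and
Uno~\cite{conte-uno}. Each solution receives a canonical ordering of its
non-edges. These orderings define a proximity between solutions, which a
\emph{flip} can always increase. The parent of a solution is obtained by
recomputing a canonical path of flips from a fixed root, and a lexicographic
argument shows that the parent relation is a tree. No polynomial bound on the
height of this tree is given. It is therefore traversed without a stack, and the
moment at which a node is output depends on the parity of its depth.

We give a simpler proof of Theorem~\ref{thm:main}. The parent of a solution is
obtained by deleting one vertex or by performing one flip, and the degree of a
single vertex shows that the relation is a tree of height $O(n^2)$, where $n$ is
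the number of vertices. No canonical ordering of a solution, proximity or
canonical path is needed, and the algorithm is a plain recursion. The proof uses
two classical characterisations, stated in Section~\ref{sec:preliminary}, and no
result of~\cite{blm}. It is specific to chordal completions, and does not replace
the general theorem on set systems that is also proved in~\cite{blm}.

Several ingredients are borrowed. The operations $\flip$, $\del$ and $\successor$
are those of~\cite{blm}, and so is Lemma~\ref{lem:flip}, which we prove in a
different way. Listing solutions along a growing sequence of induced subgraphs
goes back to Tsukiyama \emph{et al.}~\cite{tsukiyama}, and recognising children by
computing their parent is the Reverse Search of Avis and
Fukuda~\cite{avis-fukuda}. Berry, Heggernes and Villanger~\cite{bhv} compute one
minimal completion by inserting vertices, and Lemma~\ref{lem:extend} is a version
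of their insertion step. When the input is a cycle, our parent rule becomes the
familiar way of flipping a triangulated polygon towards a fan (see for
instance~\cite{stt}). What is new, to our knowledge, is Lemma~\ref{lem:undo},
which makes this rule reversible in every graph.

\bigskip
Section~\ref{sec:preliminary} fixes the notation and presents the flip.
Section~\ref{sec:vertex} relates the minimal completions of a graph to those of
the graph with one vertex deleted. Section~\ref{sec:algorithm} gives the
algorithm and proves Theorem~\ref{thm:main}.

\section{Definitions and preliminary results}
\label{sec:preliminary}

Graphs are finite, simple and undirected, and $N_H(x)$ is the set of neighbours
of $x$ in $H$. For two graphs on the same vertex set, $H\subseteq H'$ means that
every edge of $H$ is an edge of $H'$. We write $H-v$ and $H-xy$ for the deletion
of a vertex and of an edge. The empty set counts as a clique.

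A graph is \emph{chordal} if all its induced cycles are triangles. Deleting a
vertex, or adding a vertex adjacent to all others, preserves chordality. Since a
chordal graph has no induced $4$-cycle,
\begin{equation}
\label{eq:c4}
\text{in a chordal graph, the common neighbours of two non-adjacent vertices
form a clique.}
\end{equation}

A \emph{completion} of $G$ is a chordal graph $H\supseteq G$ on the same vertex
set, and its \emph{fill edges} are the edges that are not in $G$. The set of
inclusion-wise minimal completions of $G$ is denoted by $\Fmin(G)$. A fill edge
$xy$ of $H$ is \emph{removable} if $N_H(x)\cap N_H(y)$ is a clique of $H$, that
is, if $xy$ is not the unique chord of a $4$-cycle.

\begin{theorem}[Rose, Tarjan and Lueker {\cite[Theorem~2]{rtl}}]
\label{thm:rtl}
A completion is minimal if and only if it has no removable edge.
\end{theorem}

A \emph{tree decomposition} of $H$ is a tree whose nodes carry subsets of $V(H)$,
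called bags, such that each edge lies in a bag and the bags containing any given
vertex form a non-empty subtree. By the Helly property of subtrees, each clique
of $H$ then lies in a bag.

\begin{theorem}[Gavril \cite{gavril}]
\label{thm:gavril}
A graph is chordal if and only if it has a tree decomposition in which every bag
is a clique.
\end{theorem}

For an edge $xy$ of $H$, the graph $\flip(H,xy)$ is obtained by deleting $xy$ and
adding all missing edges between vertices of $N_H(x)\cap N_H(y)$.

\begin{lemma}
\label{lem:flip}
If $H$ is chordal, then so is $\flip(H,xy)$.
\end{lemma}

\begin{proof}
Take a tree decomposition of $H$ whose bags are cliques. The bags containing both
$x$ and $y$ form a subtree, and their union is
$W=\{x,y\}\cup(N_H(x)\cap N_H(y))$, because every triangle lies in a bag.
Replace this subtree by two adjacent nodes with bags $W\setminus\{x\}$ and
$W\setminus\{y\}$. A node that was adjacent to the subtree does not contain both
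$x$ and $y$. Attach it to the first new node if it misses $x$, and to the second
otherwise. The result is a tree decomposition of $\flip(H,xy)$ whose bags are
cliques.
\end{proof}

Thus flipping a fill edge turns a completion into a completion. Flipping a
removable edge just deletes it. Fix an order on the pairs of vertices, and let
$\del(H)$ be obtained from a completion $H$ by deleting the first removable edge
as long as there is one. By Theorem~\ref{thm:rtl}, $\del(H)$ is a minimal
completion contained in $H$, and it is computed in polynomial time. For a fill
edge $e$ of $H$ we put
\[
\successor(H,e):=\del(\flip(H,e)).
\]
A flip adds no edge at the ends of $e$. Hence both ends of $e$ have smaller
degree in $\successor(H,e)$ than in $H$.

\section{Minimal chordal completions: adding one vertex}
\label{sec:vertex}

In this section $v$ is a fixed vertex of $G$. If $T\in\Fmin(G)$, then $T-v$ is a
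completion of $G-v$. Section~\ref{sec:extend} treats the case where it is
minimal, and Section~\ref{sec:undo} the case where it is not.

\subsection{Extending a completion}
\label{sec:extend}

For $P\in\Fmin(G-v)$, let $P^{+}$ be the graph $P$ with $v$ added and joined to
every vertex. This is a completion of $G$, and we put $\ext(P):=\del(P^{+})$.

\begin{lemma}
\label{lem:extend}
For every $P\in\Fmin(G-v)$, the graph $\ext(P)$ is the unique $T\in\Fmin(G)$ with
$T-v=P$.
\end{lemma}

\begin{proof}
The graph $\ext(P)-v$ is a completion of $G-v$ contained in $P$, so it equals
$P$. In particular, $\del$ deletes from $P^{+}$ only edges at $v$.

Let $T\in\Fmin(G)$ satisfy $T-v=P$, so that $T\subseteq P^{+}$. Suppose that
$\del$ deletes an edge of $T$, and let $vx$ be the first one. Just before this
deletion, the current graph contains $T$, and the common neighbours of $v$ and
$x$ form a clique of $P$. Then $vx$ is removable in $T$ as well, which
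contradicts Theorem~\ref{thm:rtl}. Hence $T\subseteq\ext(P)$, and equality holds
because $\ext(P)$ is minimal.
\end{proof}

\subsection{Undoing a flip}
\label{sec:undo}

If $T-v$ is not minimal, it has a removable edge. We flip this edge in $T$, and
show that one flip at $v$ leads back to $T$.

\begin{lemma}
\label{lem:undo}
Let $T\in\Fmin(G)$, let $ab$ be a removable edge of the completion $T-v$ of
$G-v$, and let $P:=\successor(T,ab)$. Then $P$ has a fill edge $vu$ such that
$\successor(P,vu)=T$.
\end{lemma}

\begin{proof}
Let $M$ consist of $a$, $b$ and their common neighbours in $T-v$. By assumption
$M$ is a clique of $T$. Since $ab$ is not removable in $T$, the vertex $v$ is
adjacent in $T$ to $a$ and $b$, and the set $U:=M\setminus N_T(v)$ is not empty.
Let $K$ be the graph $T$ with all edges between $v$ and $U$ added. None of these
edges is in $G$, and
\[
P\subseteq\flip(T,ab)=K-ab.
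\]

\begin{claim}
\label{cl:inside}
Let $H\subseteq K$ be a completion of $G$ with an edge $vw$, where $w\in U$. Then
$N_H(v)\cap N_H(w)\subseteq M$, and consequently $\flip(H,vw)\subseteq K-vw$.
\end{claim}

\begin{proofclaim}
Suppose that $z\notin M$ is a common neighbour of $v$ and $w$ in $H$. The edges
$zv$ and $zw$ do not join $v$ to $U$, so they are in $T$. Thus $a$, $b$ and $z$
are common neighbours in $T$ of the non-adjacent vertices $v$ and $w$. By
\eqref{eq:c4}, $z$ is adjacent in $T$ to $a$ and $b$, so $z\in M$, a
contradiction. The last assertion follows because $M$ is a clique of $K$.
\end{proofclaim}

Fix any vertex $u\in U$.

\begin{claim}
\label{cl:contains}
Every completion $H$ of $G$ with $H\subseteq K-vu$ contains $T$.
\end{claim}

\begin{proofclaim}
We use induction on the number of edges of $H$ between $v$ and $U$. If there is
none, then $H\subseteq T$, and $H=T$ because $T$ is minimal. Otherwise let $vw$
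be such an edge, and put $S:=N_H(v)\cap N_H(w)$ and $H':=\flip(H,vw)$. Neither
$v$ nor $u$ is in $S$, so the flip adds no edge at $v$ or at $u$. By
Claim~\ref{cl:inside}, the induction hypothesis applies to $H'$, and so
$T\subseteq H'$.

Since $S\subseteq M\setminus\{u\}$, every vertex of $S$ is adjacent to $u$ in
$T$, hence in $H'$, hence in $H$. So $S$ consists of common neighbours in $H$ of
the non-adjacent vertices $u$ and $v$. By \eqref{eq:c4}, $S$ is already a clique
of $H$. The flip therefore added no edge at all, and $T\subseteq H'\subseteq H$.
\end{proofclaim}

The completion $P\subseteq K$ does not contain $T$, since it misses $ab$. By
Claim~\ref{cl:contains}, $vu$ is an edge of $P$, and it is a fill edge. By
Claim~\ref{cl:inside}, the minimal completion $\successor(P,vu)$ is contained in
$K-vu$. It contains $T$ by Claim~\ref{cl:contains}, and so it equals $T$.
\end{proof}

\section{Polynomial delay and polynomial space}
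\label{sec:algorithm}

Number the vertices of $G$ arbitrarily as $v_1,\dots,v_n$, where $n\geq1$, and
let $G_i$ be the subgraph induced by $v_1,\dots,v_i$. A \emph{node of level $i$}
is an element of $\Fmin(G_i)$. The operations $\del$ and $\successor$ on such a
node refer to $G_i$, and $\ext$ inserts $v_{i+1}$. The only node of level $1$ is
$G_1$, and the nodes of level $n$ are the graphs to be listed. For a node $T$ of
level $i\geq2$, define
\[
\parent(T):=
\begin{cases}
T-v_i & \text{if $T-v_i$ has no removable edge,}\\
\successor(T,f) & \text{if $f$ is the first removable edge of $T-v_i$.}
\end{cases}
\]
This is a node of level $i-1$ in the first case, by Theorem~\ref{thm:rtl}, and a
node of level $i$ in the second. It is computed in polynomial time.

\begin{algorithm}[ht]
\SetKwInOut{Input}{input}
\SetKwInOut{Output}{output}
\SetKwProg{Fn}{Function}{:}{}
\Input{A graph $G$ with vertices $v_1,\dots,v_n$}
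\Output{The graphs of $\Fmin(G)$, each exactly once}
\BlankLine
$\enum(G_1,1)$\;
\BlankLine
\Fn{$\enum(P,i)$}{
  \lIf{$i=n$}{output $P$}
  \lElse{$\enum(\ext(P),i+1)$}
  $\mathcal{C}:=\{\successor(P,e) : e\text{ is a fill edge of $P$ at }v_i\}$,
  with duplicates removed\;
  \ForEach{$T\in\mathcal{C}$ such that $\parent(T)=P$}{$\enum(T,i)$\;}
}
\caption{Listing minimal chordal completions}
\label{alg:enum}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We analyse Algorithm~\ref{alg:enum}. If a node $T$ of level $i$ has a parent $P$
of the same level, then by Lemma~\ref{lem:undo} we have $T=\successor(P,e)$ for a
fill edge $e$ of $P$ at $v_i$. In particular, the degree of $v_i$ is larger in
$P$ than in $T$. This degree lies between $0$ and $i-1$, so a chain of successive
parents contains at most $i$ nodes of level $i$. Every such chain therefore
reaches $G_1$. Thus $\parent$ defines a tree on all the nodes, rooted at $G_1$,
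in which every branch has at most $n(n+1)/2$ nodes.

Let $P$ be a node of level $i$. We have just seen that its children of level $i$
belong to $\mathcal{C}$. If $i<n$, it has exactly one child of level $i+1$,
namely $\ext(P)$, by Lemma~\ref{lem:extend}. So $\enum(P,i)$ makes exactly one
recursive call for each child of $P$, and no other. The algorithm is a
depth-first search of the tree, and it outputs each node of level $n$ exactly
once.

\bigskip
Apart from its recursive calls, a call handles at most $n$ graphs, evaluates
$\del$ at most $2n$ times, and takes polynomial time and space. The stack holds
at most $n(n+1)/2$ calls, so the space is polynomial.

A newly opened call of level $i$ leads straight to an output, through $n-i$
applications of $\ext$. This bounds the time before the first output. Between an
output and the next one, or the end of the run, the only calls that do any work
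are those already on the stack and at most $n$ new ones. These are $O(n^2)$
calls, so the delay is polynomial.
\end{proof}

\end{document}
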